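\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}_{\lambda}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cIe}{\mathscr{I}^e}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\rt}[1]{\langle #1\rangle}
\newcommand{\defn}[1]{\textbf{#1}}

\title{The twist at infinity in a family of linked strip maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near a quarter turn, a planar rotation with round-off is a perturbation of a
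Hamiltonian flow with polygonal orbits. Reeve-Black and Vivaldi showed that the
unperturbed return map is a linear twist map on each class of polygons, and that at
infinity the twist tends to $4$ in one regime and to $0$ in another.

We give a short proof of their theorem. The period of the flow is a sum over the
lattice points of a quarter disc, and the symmetry of this sum reduces the
asymptotics of the twist to the integral test for a monotone function.
The same sum shows, by parity, that the twist is never zero, a fact which the
original proof assumes.
\end{abstract}

\maketitle

\section{Introduction}

We consider a planar Hamiltonian flow whose velocity is constant on each square of
the integer grid. Its orbits are convex polygons, which acquire more and more sides
as they grow. The flow was introduced in \cite{RV13} to describe rotations subject to
round-off. The round-off dynamics departs from it in thin strips along the grid
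lines, giving a \defn{linked strip map}, akin to those found in outer billiards of
polygons \cite{Schwartz}.

Large orbits are nearly circular, so one might expect the nonlinearity of the flow to
fade at infinity. Reeve-Black and Vivaldi \cite{RV14} (see also the thesis \cite{RB})
discovered that it survives at energies just above a perfect square.
Our purpose is to prove their result with very little computation.

\subsection{The model}

The discretised rotation is the map $(x,y)\mapsto(\fl{\lambda x}-y,x)$ of $\Z^2$
\cite{Vivaldi}. When the lattice is scaled by $\lambda$ and $\lambda\to0^+$, the
fourth iterate of this map follows the vector field
\[
 \bfw(x,y)=\bigl(2\fl{y}+1,\,-(2\fl{x}+1)\bigr);
\]
see \cite{RV13}. We shall deal only with the flow $\varphi_t$ of $\bfw$.
Its Hamiltonian is
\[
 \cH(x,y)=P(x)+P(y),\qquad P(x)=\fl{x}^2+(2\fl{x}+1)(x-\fl{x}).
\]
The function $P$ interpolates $x^2$ linearly between the integers, so it is even and
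convex. We write $\cT(\alpha)$ for the \defn{period} of the polygon $\cH=\alpha$.

Let $\cE=\{0,1,2,4,5,8,\dots\}$ be the set of sums of two squares. For $e\in\cE$, let
$\cIe$ be the open interval between $e$ and its successor in $\cE$. The polygons with
$\alpha\in\cIe$ form the \defn{polygon class} of $e$. For $\lambda>0$, the
\defn{unperturbed return map} is the first-return map of $\cF$ to $\cX$, where
\begin{equation}\label{eq:F}
 \cF(z)=\varphi_{(\lambda-\cT(\cH(z)))/4}(z),\qquad
 \cX=\{\varphi_{\lambda\theta}(x,x):\ x\geqslant0,\ -\tfrac12\leqslant\theta<\tfrac12\}.
\end{equation}
As in \cite{RV14}, we abbreviate $\fl{\sqrt u}$ to $\rt{u}$.

\subsection{Main result \& plan of the proof}

For a positive integer $n$ and $b\in[0,1)$, let $e(n,b)$ be the largest element of
$\cE$ not exceeding $(n+b)^2$. The following statement contains
\cite[theorems 3 and 4]{RV14}.

\begin{mainthm}[Theorems \ref{thm:Twist} \& \ref{thm:Limit}]
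For every $e\in\cE$ and all sufficiently small $\lambda$, a change of coordinates
conjugates the unperturbed return map of the class $e$ to the linear twist map
\[
 T^e(\theta,\rho)=(\theta+\kappa(e)\rho,\ \rho)
\]
of the cylinder $\X=(\R/\Z)\times\R$, where $\kappa(e)\neq0$ does not depend on
$\lambda$. For fixed $b\in[0,1)$,
\[
 \lim_{n\to\infty}\kappa(e(n,b))=
 \begin{cases}4& b=0,\\ 0& b>0.\end{cases}
\]
\end{mainthm}

As in \cite{RV14}, the conjugacy omits the levels within $O(\lambda)$ of the ends of
$\cIe$ on which $\cX$ meets the grid lines. Its image is a band which fills $\X$ as
$\lambda\to0$.

The twist is a multiple of $\cT'$. In \cite{RV14} the period is assembled from
transit times across an octant and then differentiated. The terms of the resulting
sum are expanded, and the sum is replaced by an integral with a nearby singularity.
A trigonometric substitution and an expansion of the limits of integration then
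reveal that the leading terms cancel.

We obtain the cancellation from an exact identity instead. In section \ref{sec:Flow}
we write $\cT$ as a lattice sum. Exchanging the two indices of summation shows that
$-\alpha\cT'/4$ is, but for a small explicit correction, the difference between the
sum and the integral of one monotone function. Neither the sum nor the integral needs
to be evaluated. The lattice sum also gives $\cT'\neq0$, which is needed for the
conjugacy and is left as a proviso in the proof of \cite[theorem 3]{RV14}.
In section \ref{sec:Asymptotics} we deduce the theorem. The coordinates used there,
and the idea of reading the return map off the period, are those of \cite{RV14}.

Our two formulae have smooth ancestors. For Hamiltonians with separated variables,
the representation of the period as a convolution is classical (cf.\
\cite{Rothe,CGM}), and so are expressions for $\cT'$ as an integral along the orbit
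(see \cite{FGG}). The proofs below use no result from these papers, or from
\cite{RB,RV13,RV14}.

\section{The period of the flow}\label{sec:Flow}

For $k\geqslant0$, the function $P$ maps $[k,k+1)$ onto $[k^2,(k+1)^2)$ with slope
$2k+1$. Thus $\rt{P(x)}=\fl{x}$ for $x\geqslant0$, and the slope of the inverse
function is the non-increasing step function
\begin{equation}\label{eq:q}
 q(u)=\frac1{2\rt{u}+1}=\sum_{k^2\leqslant u}c_k,
 \qquad c_0=1,\qquad c_k=\frac{-2}{4k^2-1}\quad(k\geqslant1).
\end{equation}
Here and below, indices of summation are non-negative integers.

Fix $e\in\cE$ and $\alpha\in\cIe$. By symmetry, the orbit $\cH=\alpha$ spends the time
$\cT(\alpha)/4$ in the first quadrant. There it runs from $(0,a)$ to $(a,0)$, where
$P(a)=\alpha$, and its horizontal speed $2\fl{y}+1$ is the reciprocal of
\begin{equation}\label{eq:f}
 f(x)=q(\alpha-P(x)),\qquad 0\leqslant x\leqslant a.
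\end{equation}
The function $f$ is non-decreasing, with values in $(0,1]$.

\begin{proposition}\label{prop:Period}
For $e\in\cE$ and $\alpha\in\cIe$,
\begin{equation}\label{eq:Period}
 \frac{\cT(\alpha)}4=\sum_{j^2+k^2\leqslant e}c_jc_k\,(\alpha-j^2-k^2).
\end{equation}
\end{proposition}

\begin{proof}
The substitution $u=P(x)$ gives
\[
 \frac{\cT(\alpha)}4=\int_0^a f(x)\,dx=\int_0^\alpha q(u)\,q(\alpha-u)\,du.
\]
Expand both factors by \eqref{eq:q}. The product $c_jc_k$ is present when
$j^2\leqslant u\leqslant\alpha-k^2$. This range has length $\alpha-j^2-k^2$ if
$j^2+k^2\leqslant e$, and is empty otherwise.
\end{proof}

All that we need to know about the nonlinearity can be read from \eqref{eq:Period}.

\begin{corollary}\label{cor:Slope}
On $\cIe$ the period is affine, with a non-zero slope $\cT'(e)$. For $\alpha\in\cIe$,
\begin{equation}\label{eq:Identity}
 -\frac{\alpha\,\cT'(e)}4
 =\sum_{k=1}^{\rt{e}}\Bigl(1+\frac1{4k^2-1}\Bigr)f(k)-\int_0^a f(x)\,dx.
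\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:Period}, we have $\cT'(e)/4=\sum_{j^2+k^2\leqslant e}c_jc_k$.
Apart from $c_0^2=1$, every term has an even numerator and an odd denominator. So the
sum has an odd numerator, and cannot vanish.

By the symmetry between $j$ and $k$, we may replace $j^2+k^2$ by $2k^2$ in the summand
of \eqref{eq:Period}. Summing over $j$ by \eqref{eq:q}, we find
\[
 \frac{\cT(\alpha)}4=\frac{\alpha\,\cT'(e)}4-\sum_{k=1}^{\rt{e}}2k^2c_k\,q(\alpha-k^2).
\]
This is \eqref{eq:Identity}, because $-2k^2c_k=1+1/(4k^2-1)$ and $q(\alpha-k^2)=f(k)$.
\end{proof}

\section{The return map and its asymptotics}\label{sec:Asymptotics}

We first fix a polygon class and identify its return map for small $\lambda$.
Then we let the class recede to infinity.

\subsection{The domain of the return map}

Fix $e\in\cE$, and put $m=\rt{e/2}$ and $M=2m+1$. Since $2(m+1)^2\in\cE$, every
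$\alpha\in\cIe$ satisfies $2m^2<\alpha<2(m+1)^2$. So the polygon $\cH=\alpha$ meets
the positive diagonal at an interior point $z_\alpha$ of the box $B=[m,m+1)^2$.
It meets $\cX$ in the arc
\[
 \{\varphi_{\lambda\theta}(z_\alpha):\ -\tfrac12\leqslant\theta<\tfrac12\}.
\]
Let $\cX^e$ be the union of those arcs, with $\alpha\in\cIe$, which lie in $B$. On $B$
we have
\begin{equation}\label{eq:Box}
 \bfw=(M,-M),\qquad \cH(x,y)=M(x+y)+\mathrm{const}.
\end{equation}
Hence the levels which occur in $\cX^e$ form an interval, and for small $\lambda$ this
interval contains any given compact subset of $\cIe$. As $\cF$ preserves $\cH$, a point
of $\cX^e$ can return to $\cX$ only on its own arc.\footnote{The domain in \cite{RV14}
is slightly smaller, since its points must also satisfy
$\varphi_\lambda(z)=z+\lambda\bfw(z)$. It too is a union of arcs whose levels cover any
compact subset of $\cIe$ for small $\lambda$, so theorem \ref{thm:Twist} and its proof
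apply to it unchanged. Our sign in $T^e$ is that of the introduction of \cite{RV14}
and of the proof of theorem 3 there.}

\subsection{Conjugacy to a twist map}

Given a point $z_0=(x_0,x_0)\in\cX^e$, of level $\alpha_0$, we define
$\eta:\cX^e\to\X$ by
\[
 \eta(x,y)=\frac1{2\lambda M}\,(x-y,\ x+y-2x_0).
\]
By \eqref{eq:Box}, these coordinates are scaled time and energy:
\begin{equation}\label{eq:eta}
 \eta(\varphi_{\lambda\theta}(z_\alpha))=(\theta,\rho),\qquad
 \alpha=\alpha_0+2\lambda M^2\rho.
\end{equation}
In particular, $\eta$ is a bijection from $\cX^e$ onto a band of $\X$.

\begin{theorem}\label{thm:Twist}
Let $e\in\cE$, and put $\kappa(e)=-\tfrac12M^2\cT'(e)$. Then $\kappa(e)\neq0$, and for
all sufficiently small $\lambda$ one can choose $z_0$ so that $\eta$ conjugates the
unperturbed return map on $\cX^e$ to the map $T^e$ on $\eta(\cX^e)$.
\end{theorem}

\begin{proof}
Take $z=\varphi_{\lambda\theta}(z_\alpha)\in\cX^e$, with
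$-\tfrac12\leqslant\theta<\tfrac12$, and put $L=\cT(\alpha)/(4\lambda)$. The arc
through $z$ has duration $\lambda$ and lies in one quadrant, so $L\geqslant1$.
In time units of $\lambda$, the orbit has period $4L$, and $\cF$ advances by
$\tfrac14-L$. Therefore $\cF^k(z)\in\cX$ if and only if
\[
 \theta+\tfrac k4\in\bigl[\,jL-\tfrac12,\ jL+\tfrac12\,\bigr)
 \qquad\text{for some integer } j\equiv k \pmod 4.
\]
These intervals have unit length, so each $j$ admits exactly one solution $k=k_j$.
They are disjoint, so $k_j$ increases strictly with $j$. Since $k_0=0$, the return time
is $k_1\equiv1\pmod4$, and the new value of $\theta$ is
\begin{equation}\label{eq:Rotation}
 \theta+\frac{k_1}4-L\equiv\theta+\frac{\lambda-\cT(\alpha)}{4\lambda}\pmod 1.
\end{equation}

Fix a compact interval $J\subset\cIe$ of positive length. By corollary
\ref{cor:Slope}, we have $\kappa(e)\neq0$, and $\cT(J)$ is an interval of positive
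length. So for small $\lambda$ there is $\alpha_0\in J$ with
$\cT(\alpha_0)\in\lambda+4\lambda\Z$, and $z_0=z_{\alpha_0}$ lies in $\cX^e$.
By \eqref{eq:eta}, we have $\cT(\alpha)=\cT(\alpha_0)-4\lambda\kappa(e)\rho$, which
turns \eqref{eq:Rotation} into $\theta+\kappa(e)\rho$ modulo $1$. The level, and hence
$\rho$, is unchanged.
\end{proof}

Since $\alpha_0$ stays in $J$, equation \eqref{eq:eta} shows that the bands
$\eta(\cX^e)$ fill $\X$ as $\lambda\to0$.

\subsection{The twist at infinity}

In \eqref{eq:Identity}, the integral accounts for every term of the sum but the last.
That term produces the dichotomy.

\begin{theorem}\label{thm:Limit}
For $e\in\cE$ with $n=\rt{e}\geqslant1$, we have
\begin{equation}\label{eq:Uniform}
 \kappa(e)=\frac4{2\rt{e-n^2}+1}+O(n^{-1/2}),
\end{equation}
with an absolute implied constant. Consequently, as $n\to\infty$, the twist
$\kappa(e(n,b))$ tends to $4$ if $b=0$, and to $0$ if $0<b<1$.
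\end{theorem}

\begin{proof}
Take $\alpha\in\cIe$, so that $n^2<\alpha<(n+1)^2$. Splitting the integral in
\eqref{eq:Identity} at $x=n-1$ gives
\[
 -\frac{\alpha\,\cT'(e)}4-f(n)
 =\Biggl[\,\sum_{k=1}^{n-1}f(k)-\int_0^{n-1}f\,dx\Biggr]
 +\sum_{k=1}^{n}\frac{f(k)}{4k^2-1}-\int_{n-1}^{a}f\,dx.
\]
Let $h>0$ be the height of the orbit at $x=n-1$. Then $P(h)=\alpha-(n-1)^2$ lies
between $n$ and $4n$, so that
\[
 h<2\sqrt n+1,\qquad f(n-1)\leqslant q(n)\leqslant n^{-1/2}.
\]
Since $f$ is non-decreasing, the bracket lies between $0$ and $f(n-1)$. Since
$\sum_{k\geqslant1}1/(4k^2-1)=\tfrac12$, the next sum is at most
$\tfrac12f(n-1)+1/(4n^2-1)$. The last integral is the time taken to descend from height
$h$ to the $x$-axis, at a vertical speed of at least $2n-1$, so it is at most
$h/(2n-1)$. All three terms are therefore $O(n^{-1/2})$.

Now $M=\sqrt{2\alpha}+O(1)$, whence
\[
 \kappa(e)=\frac{2M^2}{\alpha}\cdot\Bigl(-\frac{\alpha\,\cT'(e)}4\Bigr)
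 =\bigl(4+O(n^{-1})\bigr)\bigl(f(n)+O(n^{-1/2})\bigr).
\]
As $(e,\alpha]$ contains no sum of two squares, $f(n)=q(\alpha-n^2)=q(e-n^2)$, and
\eqref{eq:Uniform} follows.

Finally, let $e=e(n,b)$, so that $\rt{e}=n$. If $b=0$, then $e=n^2$, and the main term
of \eqref{eq:Uniform} is $4$. If $b>0$, then $n^2+\rt{2nb}^2$ is an element of $\cE$
below $(n+b)^2$. Hence $\rt{e-n^2}\geqslant\rt{2nb}\to\infty$, and the main term tends
to $0$.
\end{proof}

Thus $T^{e(n,b)}$ converges pointwise to $(\theta,\rho)\mapsto(\theta+4\rho,\rho)$ if
$b=0$, and to the identity otherwise. The estimate \eqref{eq:Uniform}, which in
substance is also reached at the end of the proof of \cite[theorem 4]{RV14}, explains
why the dichotomy is stated for fixed $b$. Along an arbitrary sequence $e\to\infty$ in
$\cE$, the twist tends to zero precisely when $e-\rt{e}^2\to\infty$, whereas
$\kappa(n^2+r^2)\to4/(2r+1)$ for each fixed integer $r\geqslant0$.

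\begin{thebibliography}{RBV14}

\bibitem[CGM00]{CGM}
A.~Cima, A.~Gasull and F.~Ma\~nosas,
Period function for a class of Hamiltonian systems,
\emph{J. Differential Equations} \textbf{168} (2000), 180--199.

\bibitem[FGG04]{FGG}
E.~Freire, A.~Gasull and A.~Guillamon,
First derivative of the period function with applications,
\emph{J. Differential Equations} \textbf{204} (2004), 139--162.

\bibitem[RB14]{RB}
H.~Reeve-Black,
\emph{Near-integrable behaviour in a family of discretised rotations},
PhD thesis, Queen Mary University of London, 2014; arXiv:1405.7913.

\bibitem[RBV13]{RV13}
H.~Reeve-Black and F.~Vivaldi,
Near-integrable behaviour in a family of discretized rotations,
\emph{Nonlinearity} \textbf{26} (2013); arXiv:1208.1132.

\bibitem[RBV14]{RV14}
H.~Reeve-Black and F.~Vivaldi,
Asymptotics in a family of linked strip maps,
arXiv:1405.7918 (2014).

\bibitem[Rot85]{Rothe}
F.~Rothe,
The periods of the Volterra--Lotka system,
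\emph{J. Reine Angew. Math.} \textbf{355} (1985), 129--138.

\bibitem[Sch11]{Schwartz}
R.~E.~Schwartz,
Outer billiards and the pinwheel map,
\emph{J. Mod. Dyn.} \textbf{5} (2011), 255--283.

\bibitem[Viv94]{Vivaldi}
F.~Vivaldi,
Periodicity and transport from round-off errors,
\emph{Experiment. Math.} \textbf{3} (1994), 303--315.

\end{thebibliography}

\end{document}
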